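\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rem}[lem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cV{\mathcal{V}}
\def\eps{\varepsilon}
\def\fmin{f_{\min}}
\def\fmax{f_{\max}}
\def\logg{\log\log}
\def\loggg{\log\log\log}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The Spanning Ratio of Random Gabriel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the worst detour in the Gabriel graph of a random point set. Let $S_n$ be the largest ratio of graph distance to Euclidean distance among $n$ independent points in a convex body in $\R^d$, with a density bounded away from zero and infinity. For uniform points in a square, Bose, Devroye, Evans and Kirkpatrick proved that $S_n=\Omega(\sqrt{\log n/\logg n})$, and left open whether there is a matching upper bound. We show that there is none: the order of $S_n$ in the plane is $\sqrt{\log n/\loggg n}$. For $d\ge3$ we prove the law of large numbers $S_n/\sqrt{\log n/\logg n}\to\sqrt{2/(d-2)}$, whose limit does \emph{not} depend on the body or on the density. Following the approach of Bobrowski and \v Skraba to extreme persistent cycles, we reduce the problem to a deterministic isoperimetric one. A detour of ratio $t$ needs $t^2$ points. We show that $(1+o(1))t^2$ points suffice even within a region that is only polylogarithmically wider than the gap being bypassed, and that in the plane a logarithmic amount of empty area is unavoidable.
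\end{abstract}

\maketitle

\section{Introduction}

The \emph{Gabriel graph} of a finite set $\cX\subset\R^d$ joins two points whenever the ball having them as a diameter contains no other point of $\cX$. It was introduced for the analysis of geographic data \cite{GS}. Since it is connected, locally defined, and planar for generic points in $\R^2$, it also became a standard structure for routing in wireless networks \cite{BMSU,KK}. The quality of such a network is measured by its \emph{spanning ratio}
\[
S(\cX):=\max_{x\ne y\in\cX}\frac{d_\cX(x,y)}{|x-y|},
\]
where $d_\cX(x,y)$ is the Euclidean length of a shortest path from $x$ to $y$ in the graph. While planar Delaunay triangulations have a bounded spanning ratio \cite{KG}, Gabriel graphs do not \cite{Epp}, and the worst case for $n$ points is of order $\sqrt n$ \cite{BDEK,WLMWS}.

Let $\cX_n$ consist of $n$ independent random points, and let $S_n:=S(\cX_n)$. The worst-case examples are very rigid, so one expects $S_n$ to be far smaller than $\sqrt n$. We ask: {\bf How long is the worst detour in a random Gabriel graph?} For uniform points in the unit square, Bose, Devroye, Evans and Kirkpatrick \cite{BDEK} proved that with high probability
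\begin{equation}\label{eq:bdek}
S_n\ge c\sqrt{\frac{\log n}{\logg n}}
\end{equation}
for some $c>0$. We know of no later improvement of \eqref{eq:bdek}, and of no upper bound of a comparable order. This leaves three questions:
\begin{enumerate}
\item Is there an upper bound matching \eqref{eq:bdek}? If not, what is the order of $S_n$?
\item What happens in higher dimensions?
\item Do the answers depend on the distribution of the points?
\end{enumerate}

We answer these questions for densities that are bounded above and below on a convex body. In the plane, \eqref{eq:bdek} is not sharp, and the correct order is $\sqrt{\log n/\loggg n}$. In every dimension $d\ge3$ the order is the one in \eqref{eq:bdek}, and the normalized spanning ratio converges to the \emph{universal} constant $\sqrt{2/(d-2)}$.

Our strategy is taken from the work of Bobrowski and \v Skraba \cite{BS} on the largest death-to-birth ratio of a cycle in a random \v Cech complex, which sharpened \cite{BKS}. Their idea is that the extreme value of a scale-invariant ratio is decided by a deterministic problem: find, with the sharp constant, the least number of points that can produce a given ratio. Planting efficient configurations then gives the lower bound, and excluding dense clusters with that many points gives the upper bound. In their setting, a $k$-cycle of ratio $t$ needs about $a_kt^k$ points, and the limit is $(a_k(d/k-1))^{-1/k}$. We will see that a Gabriel detour behaves like the case $k=2$, $a_k=1$. This explains our constant, and also why the plane is critical.

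The geometry is different from that of \cite{BS}, and so is the location of the difficulty. Here the inequality is easy, and the problem is to attain it in a small space. The known extremal examples \cite{BDEK,WLMWS} are long thin towers, and a random sample pays too much to keep such a shape empty. We fold many small towers into two interlocking trees, in the way that a Peano curve separates a tree from its dual, while losing only a factor $1+o(1)$ in the number of points. In the plane we also prove a second isoperimetric inequality, which limits how tightly this folding can be done. The third logarithm comes from this limit.

Other extremes of random Gabriel graphs are better understood, such as the maximal degree \cite{DGM} and the longest edge \cite{SST}. Route lengths in random proximity graphs were studied in \cite{Ald,AS}. Those works concern the average detour between points at a given distance, whereas $S_n$ is determined by a single rare configuration. In terms of routing, our results give a guarantee that holds for all pairs of nodes at once, and show that its order cannot be improved.

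\section{Preliminaries}

\subsection{Gabriel graphs}
Distinct points $x,y\in\cX$ are adjacent in the Gabriel graph $G(\cX)$ unless some $z\in\cX$ satisfies
\[
\ip{x-z}{y-z}<0,\qquad\text{or equivalently}\qquad |x-z|^2+|z-y|^2<|x-y|^2.
\]
In that case the angle $\angle xzy$ is obtuse, and we say that $z$ \emph{blocks} $xy$. The \emph{energy} of a path or a tree is the sum of the squares of its edge lengths.

For $d=2$ we also use the Delaunay triangulation, which consists of the triangles whose open circumdisks contain no point of $\cX$. For $N$ points in general position it has at most $2N-5$ triangles. We need the following result.

\begin{thm}[\cite{KG}]\label{thm:KG}
Any two points $x,y$ of a finite planar set in general position are joined by a path of Delaunay edges of length at most $2.42\,|x-y|$.
\end{thm}

\subsection{Obtuse trees}
The \emph{base} of an obtuse triangle is its longest side. The other two sides are its \emph{legs}, and they meet at its \emph{apex}.

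\begin{defn}
An \emph{obtuse tree} is a finite rooted tree of non-degenerate obtuse triangles in $\R^2$, such that the base of each child is a leg of its parent, and the child and the parent lie on opposite sides of this leg. Each leg carries at most one child, and the legs that carry none are the \emph{leaves}. The tree has \emph{margin} $\gamma$ if all apex angles are at least $\pi/2+\gamma$. Its \emph{body} is the union of the open triangles and the relative interiors of all their bases.
\end{defn}

By induction, a tree with $m$ leaves has $m-1$ triangles, and its leaves form a walk that joins the ends of the root base and visits every vertex. If the root base has length $w$, then the energy of this walk is at most $w^2$.

\subsection{Random samples}
Let $K\subset\R^d$, $d\ge2$, be a compact convex set with non-empty interior. Let $f$ be a probability density that vanishes outside $K$ and satisfies $0<\fmin\le f\le\fmax<\infty$ on $K$. We take $\cX_n$ to be a set of $n$ independent points with density $f$, and write
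\[
r_n:=(\log n/n)^{1/d}.
\]
The volume of the unit ball in $\R^d$ is $\omega_d$. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as $n\to\infty$.

\section{Main Results}

\begin{thm}\label{thm:main}
Let $S_n$ be the spanning ratio of the Gabriel graph of $\cX_n$.
\begin{enumerate}
\item If $d\ge3$, then
\[
\frac{S_n}{\sqrt{\log n/\logg n}}\xrightarrow{\ \mathbb P\ }\sqrt{\frac{2}{d-2}}.
\]
\item If $d=2$, then with high probability
\[
\frac1{15}\sqrt{\frac{\log n}{\loggg n}}\le S_n\le 8\sqrt{\frac{\log n}{\loggg n}}.
\]
\end{enumerate}
\end{thm}

By conditioning on the number of points, the same statements hold for a Poisson process with intensity $nf$. The lower bounds also hold for every subgraph of $G(\cX_n)$. In particular they improve the bound of \cite{BDEK} for the lune-based $\beta$-skeletons, $1\le\beta\le2$.

\begin{rem}
In the plane we determine the order of $S_n$, with constants that do not depend on $K$ or $f$. These constants are not optimized, and we do not prove that the normalized ratio converges. This seems to require the exact power of $\log t$ in the least empty area of an efficient detour, which Propositions \ref{prop:efficient} and \ref{prop:area} only bound from the two sides.
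\end{rem}

\section{Isoperimetric Bounds and Optimal Detours}\label{sec:geom}

This section collects the deterministic statements behind Theorem \ref{thm:main}. The first is well known (see \cite{LWW,WLMWS}).

\begin{lem}\label{lem:energy}
Any two points $x\ne y$ in $\cX$ are joined by a simple path in $G(\cX)$ of energy at most $|x-y|^2$. If this path has $m$ edges, then $d_\cX(x,y)\le\sqrt m\,|x-y|$.
\end{lem}

\begin{proof}
Take a simple path of least energy from $x$ to $y$ in the complete graph on $\cX$. If one of its edges were blocked, then passing through the blocking point and erasing loops would lower the energy. The second claim is the Cauchy--Schwarz inequality.
\end{proof}

Thus a detour of ratio $t$ needs more than $t^2$ points. The next proposition shows that this is attained asymptotically by a set that fits in a unit square and tolerates perturbations of size nearly $1/t$.

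\begin{prop}[Efficient configurations]\label{prop:efficient}
Let $\eps\in(0,1)$, let $t$ be sufficiently large, and put $\tau:=t^{-1}(\log t)^{-60}$. There is a set $\cY\subset[0,1]\times[-1,0]$, containing the origin and two further points $u,v$, with the following properties.
\begin{enumerate}
\item $|\cY|\le(1+\eps)t^2$, and distinct points of $\cY$ are at least $100\tau$ apart.
\item Embed $\R^2$ in $\R^d$ as the first two coordinates, and move each $y\in\cY$ to any $y'\in\R^d$ with $|y'-y|\le\tau$. The resulting set $\cY'$ satisfies $d_{\cY'}(u',v')\ge t\,|u'-v'|$.
\end{enumerate}
\end{prop}

In the plane, $t^2$ disks of radius $1/t$ would occupy a positive fraction of the square, so the logarithmic factor in $\tau$ decides the answer. The following inequality will show that some such factor is necessary.

\begin{prop}[Area inequality]\label{prop:area}
Consider an obtuse tree whose root base has length $w$ and whose triangles have total area $A$. If it has $m$ leaves, of total length at least $tw$ with $t\ge4$, then
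\[
m\left(\frac{4A}{w^2}+1\right)\ge\frac{t^2\log t}{8}.
\]
\end{prop}

The two propositions are proved in Section \ref{sec:optimal}, which uses no probability.

\section{Proof of Theorem \ref{thm:main} -- Lower Bound}

Fix $\eps\in(0,1/10]$, and set
\begin{equation}\label{eq:tL}
t_L^2:=(1-3\eps)\frac{2}{d-2}\cdot\frac{\log n}{\logg n}\quad(d\ge3),
\qquad
t_L^2:=\frac{\log n}{200\loggg n}\quad(d=2).
\end{equation}
The lower bounds in Theorem \ref{thm:main} follow from the next lemma.

\begin{lem}\label{lem:lower}
With high probability, $S_n\ge t_L$.
\end{lem}

We will find a copy of the set $\cY$ of Proposition \ref{prop:efficient} inside the sample. The rest of the sample could provide a shortcut from $u$ to $v$, so we first show that a bounded number of extra points prevents this.

Choose unit vectors $e_1,\ldots,e_J\in\R^d$, with $J$ depending only on $d$, such that $e_1=(-1,1,0,\ldots,0)/\sqrt2$, consecutive vectors form an angle of at most $\pi/4$, and every unit vector is within angle $\pi/4$ of some $e_i$. Put $a_i:=100^ie_i$ and $R:=100^{J+1}$.

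\begin{lem}\label{lem:shield}
Let $\cX\subset\R^d$ be finite. Suppose that $\cX$ has exactly one point within distance $\tau$ of each point of $\cY\cup\{a_1,\ldots,a_J\}$, and no other point in the ball $B_R(0)$. Then $S(\cX)\ge t$.
\end{lem}

\begin{proof}
We mark the perturbed points with primes. Let $y\in\cY\setminus\{0\}$ and $x\in\cX\setminus\cY'$. We claim that $y'x$ is blocked.

If $x=a_1'$, note that the angle between $y$ and $a_1$ at the origin is at least $3\pi/4$. Since $|y|\ge100\tau$, the perturbation changes it by less than $0.1$, so $0'$ blocks $y'x$.

Otherwise $x=a'_{i+1}$ for some $i\ge1$, or $|x|\ge R$. In both cases there is an $i$ such that $|x|\ge99\cdot100^i$ and the angle between $x$ and $e_i$ is at most $\pi/4+0.01$. Then $x-a_i'$ is within angle $\pi/4+0.05$ of $e_i$, while $y'-a_i'$ is within angle $0.05$ of $-e_i$. So $a_i'$ blocks $y'x$.

Hence every edge leaving $\cY'$ does so at $0'$, and a simple path from $u'$ to $v'$ stays in $\cY'$. Its edges are also edges of $G(\cY')$, so Proposition \ref{prop:efficient} applies.
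\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
Write $t=t_L$, and define $r$ by $nr^d=t^2$. The body $K$ contains at least $cn/t^2$ disjoint balls of radius $Rr$, where $c>0$ does not depend on $n$. Consider first a Poisson process with intensity $nf$. Call a ball \emph{successful} if the hypothesis of Lemma \ref{lem:shield} holds after moving its center to the origin and scaling by $1/r$. One successful ball makes the spanning ratio at least $t$, and different balls are independent.

The number of prescribed points is at most $(1+2\eps)t^2$, and $\fmin\omega_dt^2\tau^d<1$ for large $n$. So each ball is successful with probability at least
\[
P:=\exp(-\fmax\omega_dR^dt^2)\,\bigl(\fmin\omega_dt^2\tau^d\bigr)^{(1+2\eps)t^2}.
\]
By the definition of $\tau$,
\[
-\log P=(1+2\eps)\,t^2\bigl((d-2)\log t+60d\logg t+O(1)\bigr).
\]
For $d\ge3$ we have $\log t\sim\frac12\logg n$, so $-\log P\sim(1+2\eps)(1-3\eps)\log n$. For $d=2$ we have $\logg t\sim\loggg n$, so $-\log P\sim0.6(1+2\eps)\log n$. In both cases $P\ge n^{-1+\eps}$ for large $n$. The probability that no ball is successful is therefore at most $\exp(-cn^{\eps}/t^2)$.

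Finally, the Poisson process has exactly $n$ points with probability of order $n^{-1/2}$, and conditioned on this event it is distributed as $\cX_n$. The conditional probability of failure still tends to zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main} -- Upper Bound}

We first reduce the problem to pairs at distance $O(r_n)$. For such pairs, a long detour requires a tree with many vertices and little energy, and we bound the expected number of these trees.

\subsection{Nearby pairs}

\begin{lem}\label{lem:near}
For every $\eps>0$ there is an $L$ such that, w.h.p., any two points $x,y\in\cX_n$ are joined by a sequence of points of $\cX_n$ whose steps have length at most $Lr_n$ and total length at most $(1+\eps)|x-y|$.
\end{lem}

\begin{proof}
By convexity, a ball of small radius $r$ centered in $K$ meets $K$ in volume at least $cr^d$. A union bound over an $r_n$-net of $K$ then gives a constant $C$ such that, w.h.p., every point of $K$ is within $Cr_n$ of $\cX_n$. Put $L_0=4C/\eps$. If $|x-y|\le L_0r_n$, use a single step. Otherwise, cut the segment $xy$ into equal pieces of length between $L_0r_n/2$ and $L_0r_n$, and replace each division point by a nearest sample point. Each piece grows by at most $2Cr_n$, so $L=L_0+2C$ works.
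\end{proof}

\subsection{Trees of small energy}

\begin{lem}\label{lem:trees}
Fix $L,\eps>0$. With high probability, every tree with vertices in $\cX_n$ and energy at most $(Lr_n)^2$ has fewer than $m_n$ edges, where
\[
m_n:=\left\lceil(1+\eps)\frac{2}{d-2}\cdot\frac{\log n}{\logg n}\right\rceil\quad(d\ge3),
\qquad
m_n:=\lceil C_L\log n\rceil\quad(d=2),
\]
and $C_L$ depends only on $L$ and $\fmax$.
\end{lem}

\begin{proof}
By passing to a subtree, it is enough to exclude trees with exactly $m=m_n$ edges. By Cayley's formula, the number of trees on $N$ out of $n$ labeled points is
\begin{equation}\label{eq:cayley}
\binom nNN^{N-2}\le(en)^N.
\end{equation}
For a fixed tree, use the position of one vertex and the $m$ edge vectors as coordinates. The energy bound confines the edge vectors to a ball of radius $Lr_n$ in $\R^{dm}$. Since $\omega_{dm}\le(2\pi e/(dm))^{dm/2}$, the expected number of trees is at most
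\[
(en)^{m+1}\fmax^m\,\omega_{dm}(Lr_n)^{dm}\le en\left(\frac{C_1\log n}{m^{d/2}}\right)^m,
\]
where $C_1=C_1(d,L,\fmax)$. For $d\ge3$ the right-hand side is $n^{-\eps+o(1)}$. For $d=2$ it is at most $e/n$ if $C_L\ge\max(1,e^2C_1)$.
\end{proof}

\subsection{The case $d\ge3$}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(1)]
Take $L$ from Lemma \ref{lem:near}. By Lemmas \ref{lem:energy} and \ref{lem:trees}, w.h.p.\ every pair with $|x-y|\le Lr_n$ satisfies $d_{\cX_n}(x,y)\le\sqrt{m_n}\,|x-y|$. Summing over the steps in Lemma \ref{lem:near} gives $S_n\le(1+\eps)\sqrt{m_n}$. Since $\eps$ is arbitrary, this completes the proof.
\end{proof}

\subsection{The case $d=2$}

In the plane the same argument gives only $S_n=O(\sqrt{\log n})$. To improve it we use the empty area enclosed by a detour. The decomposition in the next lemma is standard; compare the Delaunay walks in \cite{BDEK} and the flow complex in \cite{GJ}.

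\begin{lem}\label{lem:delaunay}
Let $\cX\subset\R^2$ be finite and in general position. Every Delaunay edge that is not in $G(\cX)$ is the root base of an obtuse tree of distinct Delaunay triangles, all of whose leaves are edges of $G(\cX)$.
\end{lem}

\begin{proof}
Among the points on one side of a Delaunay edge, the one that sees the edge under the largest angle is the third vertex of the Delaunay triangle on that side. Hence a blocked Delaunay edge is the base of an obtuse Delaunay triangle. A leg of this triangle is opposite to an acute angle, so it can only be blocked from its other side. If it is blocked, we attach the triangle on that side and continue.

The bases get strictly shorter, so the process stops, and the root does not reappear. Every other triangle determines its parent, as the neighbor across its longest side. By induction on the depth, no triangle appears twice.
\end{proof}

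Put $\kappa:=\sqrt{\logg n}$. Call a set $\cV\subset\cX_n$ \emph{hollow} if it has a spanning tree of some energy $Q$, and a family of Delaunay triangles of $\cV$ with total area at least $\kappa Q$ whose interiors contain no point of $\cX_n$.

\begin{lem}\label{lem:hollow}
Let $t_U^2:=9\log n/\loggg n$. With high probability there is no hollow set of size $N$ with $t_U^2/2\le N\le n/2$.
\end{lem}

\begin{proof}
Fix $N$ labels and a tree on them. Given the positions of these points, there are at most $4^N$ families of Delaunay triangles, and the triangles lie in $K$. The other $n-N\ge n/2$ points avoid a given family of area at least $\kappa Q$ with probability at most $\exp(-n\fmin\kappa Q/2)$. Integrating over the $N-1$ edge vectors gives a Gaussian integral. Together with \eqref{eq:cayley}, the expected number of hollow sets of size $N$ is at most
\[
(en)^N4^N\left(\frac{2\pi\fmax}{n\fmin\kappa}\right)^{N-1}=4en\left(\frac{8\pi e\fmax}{\fmin\kappa}\right)^{N-1}.
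\]
Since $\log\kappa=\frac12\loggg n$, the sum over $N\ge t_U^2/2$ is at most $n^{1-9/4+o(1)}\to0$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}(2)]
Apply Lemma \ref{lem:near} with $\eps=0.1$, and replace each step by the Delaunay path of Theorem \ref{thm:KG}. The edges of these paths have length at most $L'r_n$, where $L'=2.42L$. Since $1.1\cdot2.42\cdot3<8$, it is enough to show that w.h.p.\ every Delaunay edge $xy$ of length $w\le L'r_n$ satisfies $d_{\cX_n}(x,y)\le t_Uw$.

Assume the conclusions of Lemma \ref{lem:trees} (for $L'$) and Lemma \ref{lem:hollow}, and suppose that some edge $xy$ violates this bound. Take its obtuse tree from Lemma \ref{lem:delaunay}. Let $\cV$ be the vertex set, $N=|\cV|$, and let $m$ be the number of leaves.

The leaves form a walk in $G(\cX_n)$ from $x$ to $y$, so their total length exceeds $t_Uw$. Their energy is at most $w^2$, so $m\ge t_U^2$, and $\cV$ has a spanning tree of energy $Q\le w^2$. Lemma \ref{lem:trees} gives $N=O(\log n)$. The $m-1$ triangles are distinct Delaunay triangles of $\cV$, so $m\le2N$. Thus $N\ge t_U^2/2$ and $m=O(\log n)$.

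By Proposition \ref{prop:area}, the total area $A$ of the triangles satisfies
\[
\frac{4A}{w^2}+1\ge\frac{t_U^2\log t_U}{8m}\ge c\,\frac{\logg n}{\loggg n}.
\]
For large $n$ this gives $A\ge\kappa w^2\ge\kappa Q$. Then $\cV$ is hollow, a contradiction.
\end{proof}

\section{Optimal Detours -- Proofs}\label{sec:optimal}

We first prove Proposition \ref{prop:area}. The rest of the section constructs the set in Proposition \ref{prop:efficient}.

\subsection{The area inequality}

The idea is that $\sum\ell^2\log(1/\ell)$, taken over the leaves, is an entropy, and each triangle can add to it only by using up area or energy.

\begin{proof}[Proof of Proposition \ref{prop:area}]
Scale so that $w=1$, and let $\varphi(x)=x^2\log(1/x)$. Consider a triangle of the tree with base $c\le1$, legs $a,b$, apex angle $\theta$ and area $\Delta$. It loses the energy
\[
\lambda:=c^2-a^2-b^2=2ab|\cos\theta|.
\]
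Since $\sin\theta+|\cos\theta|\ge1$, we have $2ab\le4\Delta+\lambda$. Since $c\le a+b$, we have $a^2\log(c/a)\le ab$ and $b^2\log(c/b)\le ab$. Therefore
\[
\varphi(a)+\varphi(b)-\varphi(c)=a^2\log\frac ca+b^2\log\frac cb-\lambda\log\frac1c\le4\Delta+\lambda.
\]
Sum over all triangles. The losses add up to at most $1$, so the leaf lengths $\ell_1,\ldots,\ell_m$ satisfy
\[
\sum_i\ell_i^2\log(1/\ell_i)\le4A+1.
\]
As $\sum_i\ell_i^2\le1$, the leaves longer than $t^{-1/2}$ have total length at most $\sqrt t\le t/2$. The other leaves have total length at least $t/2$, and hence energy at least $t^2/(4m)$. Each of them has $\log(1/\ell_i)\ge\frac12\log t$, and the claim follows.
\end{proof}

\subsection{Obtuse trees as barriers}

The next lemma lets us control all Gabriel edges by checking only the angles of individual triangles.

\begin{lem}\label{lem:barrier}
Let $\cY\subset\R^2$ be a finite set containing the vertices of an obtuse tree with margin $\gamma$, and no point of its body. Suppose that $\cY$ lies in a closed half-plane whose boundary contains the root base. If $x,y\in\cY$ and the segment $xy$ meets the body, then $\angle xzy\ge\pi/2+\gamma$ for some $z\in\cY\setminus\{x,y\}$.
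\end{lem}

\begin{proof}
Take a triangle of least depth such that $xy$ meets its interior or the relative interior of its base. Denote its base by $ab$ and its apex by $z$.

Suppose that $xy$ meets the relative interior of $ab$. It cannot end there. If it crossed transversally, it would enter the open parent triangle, or leave the half-plane in the case of the root. Both are impossible. So $xy$ contains $ab$, and $\angle xzy\ge\angle azb$.

Otherwise $xy$ contains a chord $x_0y_0$ of the triangle that passes through its interior and has both ends on the closed legs. Neither end is $z$, since a chord from $z$ through the interior ends in the relative interior of the base. The two ends lie on different legs. Hence $\angle xzy\ge\angle x_0zy_0=\angle azb$.
\end{proof}

\subsection{Interlocking combs}

The construction depends on two integers $k\ge1$ and $p$, where $p$ is large and $k/p$ is small. All implicit constants below are absolute. Set
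\[
\eta:=1/p,\qquad q:=p^2,\qquad c_j:=q^{-j}\quad(j\ge-1).
\]
We first draw segments called \emph{spines} and closed rectangles called \emph{cells}, at levels $0,\ldots,k$. Each spine has a starting point, and is either \emph{inner} or \emph{outer}. A cell of level $j$ has width $c_j$ and length $c_{j-1}-2c_j$. One of its long sides lies on an inner spine of level $j$, and the other on an outer spine of level $j$.

At level $0$ there are three spines, running from $(0,y)$ to $(q-\frac12,y)$. The one with $y=0$ is inner, and those with $y=\pm1$ are outer. The cells are $[1,q-1]\times[0,1]$ and $[1,q-1]\times[-1,0]$.

Now consider a cell of level $j<k$. Exchanging the two coordinates if $j$ is odd, write it as $I\times I^*$ with $|I^*|=c_j$. For each $x\in I\cap c_{j+1}\Z$ we draw a spine of level $j+1$ along $\{x\}\times I^*$. It is inner if $x/c_{j+1}$ is even, and outer otherwise. It starts on the spine of its own type that bounds the cell, which we call its \emph{parent}, and stops at distance $c_{j+1}/2$ from the opposite long side. The new cells are the rectangles
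\[
[x,x+c_{j+1}]\times I',
\]
where $x$ and $x+c_{j+1}$ lie in $I\cap c_{j+1}\Z$, and $I'$ is $I^*$ shortened by $c_{j+1}$ at both ends.

There are $2(q^2-2q)^j$ cells of level $j$, and for $j\ge1$ there are at most $q^{2j}$ spines of each type. A spine of level $j$ has length $c_{j-1}-c_j/2$. Its children start from at most $q^2/2$ points. These points are $2c_{j+1}$ apart, and their distance from the start of the spine lies in $[c_j,c_{j-1}-c_j]$. Two children that start at the same point go in opposite directions, and we call them \emph{twins}.

\begin{lem}\label{lem:layout}
The cells of a given level are pairwise disjoint once their long sides are removed. Two distinct spines meet only if they are twins or parent and child. Two disjoint spines, of levels $j\le j'$, are at distance at least $c_{j+1}/2$.
\end{lem}

\begin{proof}
We claim by induction that the cells of level $j$, with their long sides removed, are pairwise disjoint and miss all spines of level at most $j$. Indeed, the new cells and the new spines, apart from the starting points of the latter, lie in these sets, and inside one old cell the claim is clear. This also shows that a closed cell of level $j+1$ misses all spines of level at most $j$, and the first two statements follow.

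For the last statement, note that the spines and cells of level at most $j+1$ are axis-parallel and have their corners in $(c_{j+1}/2)\Z^2$. Two such sets are either intersecting or at least $c_{j+1}/2$ apart. This settles $j'\le j+1$. If $j'\ge j+2$, the second spine lies in a cell of level $j+1$, which is disjoint from the first spine.
\end{proof}

\subsection{Ladders}

Next we thicken each spine into a chain of obtuse triangles. This is a version of the tower of \cite{BDEK}, with openings in its walls for the children. Put $\rho:=1-10\eta$. A spine of level $j$ is given the width
\[
\mu_j:=h\rho^jc_j,\qquad\text{where $h=q^{-3}$ for inner spines and $h=q^{-2}$ for outer spines.}
\]
Thus $\mu_j\le c_{j+2}$ and $\mu_{j+1}=\rho\eta^2\mu_j$. We may assume that $\rho^k\ge1/2$.

Fix a spine of level $j$, and write $\mu=\mu_j$. We use orthogonal coordinates $(s,y)$, in which the spine starts at the origin and runs along the positive $s$-axis. For $j=0$ the $y$-axis points upwards, and for $j\ge1$ it points in the direction of the parent. The ladder begins with a \emph{mouth} $A_0B_0$, where
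\begin{equation}\label{eq:mouth}
A_0=(s_A,-\eta\mu),\qquad B_0=(s_B,(1-\eta)\mu),\qquad 0\le s_B\le s_A\le c_{j+1},\qquad s_A-s_B\le\eta\mu.
\end{equation}
For $j=0$ we take $s_A=s_B=0$. For $j\ge1$ the mouth will be supplied by the parent.

Let $s_1:=s_A+\eta\mu$, and choose $s_1<s_2<\cdots<s_M$, ending at the far end of the spine, as follows. For each point $x$ from which a child starts, the interval
\begin{equation}\label{eq:opening}
[x-\eta\mu_{j+1},\,x+(1-\eta)\mu_{j+1}]
\end{equation}
is a single step, called an \emph{opening}. Each remaining interval, which has length at least $c_{j+1}$, is divided into the least number of equal steps of length at most
\[
\lambda_j:=\frac{\eta\mu_j^2}{c_{j-1}}\quad(j<k),\qquad\lambda_k:=\frac{\rho^2\mu_k^2}{2c_{k-1}}.
\]
These steps have length at least $\lambda_j/2$. So all the steps $\sigma_i:=s_{i+1}-s_i$ satisfy
\begin{equation}\label{eq:steps}
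q^{-5}\mu\le\sigma_i\le\eta^2\mu.
\end{equation}
For $j<k$, the openings contribute at most $(q^2/2)\mu_{j+1}^2=\rho^2\mu^2/2$ to $\sum_i\sigma_i^2$, and the other steps contribute at most $\lambda_jc_{j-1}=\eta\mu^2$. For $j=k$ the sum is at most $\lambda_kc_{k-1}=\rho^2\mu^2/2$. In both cases
\begin{equation}\label{eq:budget}
(2+8\eta)\sum_i\sigma_i^2\le(1+4\eta)(\rho^2+2\eta)\mu^2=\bigl(1-14\eta+O(\eta^2)\bigr)\mu^2.
\end{equation}
Define the \emph{rungs} $A_iB_i$, $1\le i\le M$, by
\[
w_1:=(1-\eta)\mu,\qquad w_{i+1}^2:=w_i^2-(2+8\eta)\sigma_i^2,\qquad
A_i:=(s_i,-\eta w_i),\qquad B_i:=(s_i,(1-\eta)w_i).
\]
By \eqref{eq:budget}, $w_i^2\ge\eta\mu^2$ for all $i$. The decrements $\delta_i:=w_i-w_{i+1}=(2+8\eta)\sigma_i^2/(w_i+w_{i+1})$ therefore satisfy, by \eqref{eq:steps},
\begin{equation}\label{eq:delta}
(1+4\eta)\frac{\sigma_i^2}{w_i}\le\delta_i\le\eta\sigma_i\le\eta w_i.
\end{equation}

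The \emph{ladder} consists of the following triangles, for $0\le i<M$:
\[
T_i:\ \text{base }A_iB_i,\ \text{apex }B_{i+1};\qquad\qquad T_i':\ \text{base }A_iB_{i+1},\ \text{apex }A_{i+1}.
\]
In the sequence $T_0,T_0',T_1,T_1',\ldots$, each triangle is attached to a leg of the previous one, on the opposite side. If $[s_i,s_{i+1}]$ is an opening, then the child on the side $y>0$ receives the mouth $B_iB_{i+1}$, and the child on the side $y<0$ receives $A_iA_{i+1}$. By \eqref{eq:opening} and the bound $\delta_i\le\eta\sigma_i=\eta\mu_{j+1}$, these mouths satisfy \eqref{eq:mouth} in the coordinates of the child.

\begin{lem}\label{lem:angles}
All apex angles in all ladders are at least $\pi/2+q^{-6}$.
\end{lem}

\begin{proof}
Let $i\ge1$, and put $\beta=(1-\eta)\delta_i$. By \eqref{eq:delta} we have $w_i-\beta\ge w_{i+1}\ge(1-\eta)w_i$, and
\begin{align*}
\ip{A_i-B_{i+1}}{B_i-B_{i+1}}&=\sigma_i^2-\beta(w_i-\beta)\le\sigma_i^2-(1-\eta)^2(1+4\eta)\sigma_i^2\le-\eta\sigma_i^2,\\
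\ip{A_i-A_{i+1}}{B_{i+1}-A_{i+1}}&=-\eta\delta_iw_{i+1}\le-\eta\sigma_i^2.
\end{align*}
Each of the two triangles has one leg of length at most $2\sigma_i$ and one of length at most $2\mu$. By \eqref{eq:steps}, the cosine of its apex angle is at most $-\eta q^{-5}/4\le-q^{-6}$.

For $i=0$, put $\beta=(1-\eta)\eta\mu$. By \eqref{eq:mouth}, the two inner products are
\[
(s_1-s_A)(s_1-s_B)-\beta(\mu-\beta)\le2\eta^2\mu^2-\tfrac12\eta\mu^2,\qquad\text{and}\qquad-\eta^2(1-\eta)\mu^2.
\]
All legs have length at most $2\mu$, so both cosines are at most $-\eta^2/8\le-q^{-6}$.
\end{proof}

Together, the ladders form three obtuse trees with margin $q^{-6}$, one for each spine of level $0$. Let $\cY_0$ be the set of all their vertices. Every spine, except for its far endpoint, lies in the body of its tree. Indeed, it crosses its own mouth, rungs and diagonals in their relative interiors, and before reaching the mouth it runs inside the ladder of its parent, strictly between two rungs.

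\begin{lem}\label{lem:vertices}
The set $\cY_0$ contains no point of the three bodies, and its points are at least $q^{-k-9}$ apart. Moreover,
\[
|\cY_0|\le\bigl(1+O(k/p)\bigr)\,4q^{2k+8}.
\]
\end{lem}

\begin{proof}
A ladder of level $j$ lies within distance $\mu_j\le c_{j+2}$ of its spine. By Lemma \ref{lem:layout}, the ladders of two disjoint spines, of levels $j\le j'$, are at least $c_{j+1}/4$ apart. The ladders of twins lie strictly on opposite sides of the parent spine. The ladder of a child lies in the slab over its opening, on the far side of its mouth, so it meets the ladder of its parent only in that mouth. No vertex of a ladder lies in one of its own open triangles or open bases, or in the relative interior of a mouth that it supplies. This proves the first claim.

By \eqref{eq:steps} and $w_i\ge\sqrt\eta\,\mu_j$, the vertices of one ladder are at least $q^{-5}\mu_j$ apart. The vertices of a child, other than the ends of its mouth, project into the opening at distance at least $\eta^2\mu_{j+1}$ from its ends, while no vertex of the parent projects into the interior of the opening. These vertices are also at distance at least $\eta\mu_{j+1}$ from the parent spine, which separates them from the twin. Since $q^{-5}\mu_k\ge q^{-k-8}/2$ for both types, the second claim follows.

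A ladder of level $k$ has $2c_{k-1}/\lambda_k+O(1)$ vertices or fewer, and
\[
\frac{2c_{k-1}}{\lambda_k}=\frac{4q^2}{h^2\rho^{2k+2}}.
\]
So the inner ladders of level $k$ contribute at most $(1+O(k/p))4q^{2k+8}$ vertices, and the outer ones contribute $O(q^{2k+6})$. A ladder of level $j<k$ has $O(q^2+c_{j-1}/\lambda_j)=O(pq^8)$ vertices, and there are $O(q^{2k-2})$ such ladders. They contribute $O(pq^{2k+6})$ in total.
\end{proof}

\subsection{The length of the detour}

Let $u,v$ be the ends of the mouth of the inner ladder of level $0$, so that $|u-v|=q^{-3}$. We return to the original coordinates $(x_1,x_2)$. The set $\cY_0$ lies in the half-plane $\{x_1\ge0\}$, and the three root bases lie on its boundary.

\begin{lem}\label{lem:length}
Every polygonal path $\Gamma$ from $u$ to $v$ in $\{x_1\ge0\}$ that avoids the three bodies has length at least $2(q-2)^{k+1}$.
\end{lem}

\begin{proof}
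Close up $\Gamma$ with the segment $vu$, and consider the winding number of the resulting curve. It vanishes on $\{x_1<0\}$. Remove the far endpoint of every spine, so that $\Gamma$ meets no spine.

The outer spines are connected to $\{x_1<0\}$ through the points $(0,\pm1)$, which are not on the curve. So the winding number is $0$ on all of them. Near the origin the curve consists only of the segment $vu$, so the winding number is $\pm1$ just to the right of the origin. The union of the inner spines, without the origin, is connected and misses the curve. So the winding number is $\pm1$ on this union.

It follows that $\Gamma$ crosses every segment joining the two long sides of a cell of level $k$. The part of $\Gamma$ in such a cell projects onto a whole long side, and therefore has length at least $c_{k-1}-2c_k$. By Lemma \ref{lem:layout} these parts are disjoint, so the length of $\Gamma$ is at least
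\[
2(q^2-2q)^k(c_{k-1}-2c_k)=2(q-2)^{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:efficient}]
Move each point of $\cY_0$ by at most $q^{-k-16}$ in $\R^d$, and call the new set $\cY_0'$. By Lemma \ref{lem:vertices}, every distance changes by a factor of $1+O(q^{-7})$, and every angle changes by $O(q^{-7})$, which is less than the margin $q^{-6}$. By Lemmas \ref{lem:barrier}, \ref{lem:angles} and \ref{lem:vertices}, if a segment $xy$ with $x,y\in\cY_0$ meets one of the bodies, then $x'y'$ is blocked in $\cY_0'$. So every path from $u'$ to $v'$ in $G(\cY_0')$ corresponds to a planar path as in Lemma \ref{lem:length}, and
\begin{equation}\label{eq:ratio}
\frac{d_{\cY_0'}(u',v')}{|u'-v'|}\ge\bigl(1-O(q^{-7})\bigr)\,2q^3(q-2)^{k+1}\ge\bigl(1-O(k/p)\bigr)\,2q^{k+4}.
\end{equation}

Given $t$, take $k=\lfloor\log t/(4\logg t)\rfloor$, and let $p$ be the least integer with $2p^{2k+8}\ge(1+\eps/4)t$. Then $p=(\log t)^{2+o(1)}$, so $k/p\to0$, and by the minimality of $p$,
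\[
2q^{k+4}=(1+\eps/4+o(1))\,t.
\]
For large $t$, the ratio in \eqref{eq:ratio} is at least $t$, and Lemma \ref{lem:vertices} gives $|\cY_0|\le(1+\eps)t^2$.

Finally, let $z$ be the upper end of the mouth of the top ladder of level $0$. It is both a highest and a leftmost point of $\cY_0$, and $\cY_0\subset[0,q]\times[-2,2]$. So $\cY:=(\cY_0-z)/q$ contains the origin and lies in $[0,1]\times[-1,0]$. Its points are at least $q^{-k-10}$ apart, and it tolerates perturbations of size
\[
q^{-k-17}\ge\frac{q^{-13}}{t}=t^{-1}(\log t)^{-52+o(1)}\ge\tau.
\]
This proves both assertions.
\end{proof}

\section*{Statement of AI Use}
This paper, including its proofs, was produced by an AI system. It has not been checked by a human referee.

\end{document}
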